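\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\hI}{\widehat{\mathsf{I}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
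\newcommand{\R}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\std}{\Delta}
\newcommand{\pstd}{\bar{\Delta}}
\newcommand{\pcstd}{\bar{\nabla}}
\newcommand{\cl}{\mathsf{cl}}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
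\DeclareMathOperator{\chr}{char}

\title[Schur-Weyl duality in arbitrary characteristic]
{Quantum affine Schur-Weyl duality of Dynkin quiver types at roots of unity and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Naoi proved that, for a generic parameter in characteristic zero, the Hernandez-Leclerc category $\Cc_Q$ is monoidally equivalent to the category of finite-dimensional nilpotent modules over quiver Hecke algebras. We specialize Lusztig's form of a quantum affine algebra of any type to an algebraically closed field of any characteristic, at any parameter $\zeta$, and determine exactly when such an equivalence exists. In untwisted type $\mathrm{ADE}$, the condition is that the order of $\zeta^2$ be at least the Coxeter number. Whenever an equivalence exists, the Kang-Kashiwara-Kim functor provides one, and it computes all the extension groups between objects of $\Cc_Q$ in the category of all finite-dimensional modules. For twisted types in characteristic $2$ or $3$, quiver Hecke algebras of the non-symmetric types $\mathrm{BCFG}$ occur.
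\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $\g$ be an affine Kac-Moody algebra and $Q$ a Q-datum for $\g$. In untwisted type $\mathrm{ADE}$, a Q-datum is a Dynkin quiver with a height function. In general, $Q$ selects finitely many fundamental modules over the quantum affine algebra $U_q'(\g)$, indexed by the positive roots of a simply-laced simple Lie algebra $\sg$. They generate a monoidal category $\Cc_Q$, first considered by Hernandez-Leclerc~\cite{HL15}.

Kang-Kashiwara-Kim~\cite{KKK18, KKK15} constructed a monoidal functor to $\Cc_Q$ from the category of finite-dimensional nilpotent modules over the quiver Hecke algebras of type $\sg$. The construction was extended to all affine types in \cite{KKKO16, KO19, OS19}. Fujita~\cite{Fujita22} proved that this functor is an equivalence in untwisted type $\mathrm{ADE}$, under an assumption in type $\mathrm{E}$ which was removed in \cite{Fujita20, OS19}. Naoi~\cite{Naoi21} then proved the equivalence for every $\g$.

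In these results the ground field has characteristic zero and $q$ is an indeterminate. Both categories exist without these restrictions. Let $\kk$ be any algebraically closed field and $\zeta \in \kk^\times$. Specializing Lusztig's integral form at $q = \zeta$, we obtain a rigid monoidal category $\Cc$ of finite-dimensional modules over $\kk$. Specializing the Drinfeld polynomials selected by $Q$, we obtain a Serre subcategory, which we again denote by $\Cc_Q$. In this paper we decide, for all $(\g, Q, \kk, \zeta)$, whether the theorem of Fujita and Naoi remains true.

\subsection{}
There is an evident obstruction. After specialization, a non-trivial simple module of $\Cc_Q$ may have its dual in $\Cc_Q$, which cannot happen for modules over quiver Hecke algebras. We prove that this is the only obstruction.

\begin{theo}[= Theorem~\ref{Thm:iff}]
\label{theo:iff}
For any $\g$, $Q$, $\kk$ and $\zeta$, the following are equivalent.
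\begin{enumerate}
\item[(a)] $\Cc_Q$ is closed under tensor products, and is monoidally equivalent to the category of finite-dimensional nilpotent modules over the quiver Hecke algebras of some type.
\item[(b)] $\Cc_Q$ contains no non-trivial simple module together with its dual.
\item[(c)] The numerical condition $(\star)$ of Definition~\ref{Def:star} holds.
\end{enumerate}
\end{theo}

Let $e \le \infty$ be the multiplicative order of $\zeta^2$. In untwisted type $\mathrm{ADE}$, the condition $(\star)$ reads
\[
e \ge h,
\]
where $h$ is the Coxeter number. It involves neither $Q$ nor the characteristic. The other types are discussed in Remark~\ref{Rem:explicit}.

The type of the quiver Hecke algebra is not always $\sg$. We say that we are in the \emph{folded case} if $\g$ is of twisted type $X_N^{(r)} \neq A_{2n}^{(2)}$ and $\chr \kk = r$. In this case, let $C$ be the Cartan matrix given by the following table.
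\[
\begin{array}{c|cccc}
\g & A_{2n-1}^{(2)} & D_{n+1}^{(2)} & E_6^{(2)} & D_4^{(3)} \\ \hline
\chr \kk & 2 & 2 & 2 & 3 \\
C & C_n & B_n & F_4 & G_2
\end{array}
\]
In all other cases, let $C$ be the Cartan matrix of $\sg$. Let $\Mm$ be the category of finite-dimensional nilpotent modules over the quiver Hecke algebras of type $C$ over $\kk$.

\begin{theo}[= Theorem~\ref{Thm:main}]
\label{theo:main}
Assume $(\star)$. Then the Kang-Kashiwara-Kim construction gives an equivalence of monoidal categories $\F \colon \Mm \to \Cc_Q$. It takes standard, proper standard and proper costandard modules to deformed local Weyl modules, local Weyl modules and dual local Weyl modules respectively. Moreover,
\[
\Ext^n_{\Mm}(M, N) \cong \Ext^n_{\Cc}(\F(M), \F(N))
\]
for all $M, N \in \Mm$ and $n \ge 0$.
\end{theo}

In particular, under $(\star)$, the decomposition numbers of the local Weyl modules in $\Cc_Q$ depend only on $C$, a convex order and $\chr \kk$. In characteristic zero, the simple modules of the generic category remain simple at $\zeta$ (Corollary~\ref{Cor:reduction}).

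\subsection{}
Following \cite{Fujita22}, we compare the standard and proper costandard modules of the two categories. We use neither quiver varieties nor the equivalences of \cite{Fujita22, Naoi21}, which are recovered as special cases.

Three points need care after specialization. First, we need the universal property of global Weyl modules over $\kk$, which we extract from the theory of canonical bases. Second, fundamental Weyl modules may become reducible, and local Weyl modules need not be tensor products of them. We control both phenomena by $q$-characters and a determinant computation over a discrete valuation ring. Third, we have to identify the images of the cuspidal modules. For this we construct the Schur-Weyl bimodule over the valuation ring. In the folded case, the local equation of a pole of an $R$-matrix can be $(1+u)^r - (1+v)$. In characteristic $r$ it becomes $u^r - v$, which is the origin of the non-symmetric types.

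\subsection{Remark}
Finite-dimensional modules at roots of unity were studied by Chari-Pressley~\cite{CP97} and Frenkel-Mukhin~\cite{FM02}. Results on tensor products of fundamental modules in that setting, related to our Proposition~\ref{Prop:det}, were obtained by Abe~\cite{Abe07} and Jakeli\'c-Moura~\cite{JM11}. Proposition~\ref{Prop:ext} is a completed form of the stratification in \cite{BN04, Nakajima15}. The idea of deforming a non-symmetric quiver Hecke algebra to a symmetric one, used in Lemma~\ref{Lem:lift}, is due to Webster~\cite{Webster16}. We do not describe $\Cc_Q$ when $(\star)$ fails.

\subsection*{Organization}
Section~\ref{Sec:KLR} collects the facts on quiver Hecke algebras that we need. Section~\ref{Sec:Weyl} treats Weyl modules over $\kk$. In Section~\ref{Sec:HL}, we define $\Cc_Q$, analyze the condition $(\star)$ and factorize the Weyl modules in $\Cc_Q$. In Section~\ref{Sec:KKK}, we construct the functor and prove Theorems~\ref{theo:iff} and \ref{theo:main}.

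\subsection*{Convention}
We write $M/\mathfrak{a}$ for $M/\mathfrak{a}M$. A module $X = \varprojlim X_k$ with finite-dimensional $X_k$ is regarded as a pro-object, and homomorphisms between such modules are continuous. For an abelian category $\mathcal{A}$ of finite-dimensional modules and $Y \in \mathcal{A}$, the extension groups of pro-objects satisfy $\Ext^n_{\mathcal{A}}(X, Y) = \varinjlim \Ext^n_{\mathcal{A}}(X_k, Y)$, see \cite[Section 15.3]{KS06}. The completed tensor product is denoted by $\hat{\otimes}$.

\section{Quiver Hecke algebras}
\label{Sec:KLR}

\subsection{Definition}
\label{Ssec:KLRdef}
Let $F$ be an integral domain and $J$ a finite set. Choose non-zero polynomials $P_{\imath\jmath} \in F[u,v]$ for $\imath \ne \jmath$ in $J$. For $\beta \in \bigoplus_{\jmath \in J} \Z_{\ge 0}\alpha_\jmath$ of height $d$, let $J^\beta$ be the set of $\bj = (\jmath_1, \ldots, \jmath_d)$ with $\sum_k \alpha_{\jmath_k} = \beta$. Put
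\[
\bP_\beta := \bigoplus_{\bj \in J^\beta} F[x_1, \ldots, x_d]\, e(\bj), \qquad \bS_\beta := \bP_\beta^{\SG_d}.
\]
Let $r_k \in \SG_d$ be the transposition of $k$ and $k+1$. The \emph{quiver Hecke algebra} $H(\beta)$ \cite{KL09, Rouquier08} with parameters $P_{\imath\jmath}(u,v)P_{\jmath\imath}(v,u)$ can be realized as the subalgebra of $\Frac(\bP_\beta) \rtimes \SG_d$ generated by $\bP_\beta$ and the elements
\begin{equation}
\label{Eq:tau}
\tau_k e(\bj) =
\begin{cases}
(x_k - x_{k+1})^{-1}(r_k - 1) e(\bj) & \text{if $\jmath_k = \jmath_{k+1}$}, \\
r_k P_{\jmath_k \jmath_{k+1}}(x_k, x_{k+1}) e(\bj) & \text{otherwise}.
\end{cases}
\end{equation}
It is free of finite rank over $\bP_\beta$, its formation commutes with base change, and $\bS_\beta$ is central \cite[Section 3.2]{Rouquier08}. We convert left actions into right actions by the anti-involution fixing $e(\bj)$, $x_k$ and $\tau_k$. The convolution product is denoted by $\circ$.

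\subsection{Affine highest weight structure}
Now let $F = \kk$, and let $C = (c_{\imath\jmath})_{\imath, \jmath \in J}$ be an indecomposable Cartan matrix of finite type with positive roots $\sR_C^+$. We put $\kappa_\beta := (\beta, \beta)/2$ for $\beta \in \sR^+_C$, normalized to be $1$ for short roots. Suppose that the parameters are $\pm(u^{-c_{\imath\jmath}} - v^{-c_{\jmath\imath}})$ when $c_{\imath\jmath} < 0$, and $1$ when $c_{\imath\jmath} = 0$. Then $H(\beta)$ is graded, with $\deg x_k e(\bj) = 2\kappa_{\alpha_{\jmath_k}}$.

Let $\mm \subset \bS_\beta$ be the graded maximal ideal and $\hH(\beta)$ the $\mm$-adic completion of $H(\beta)$. Let $\Mm_\beta$ be the category of finite-dimensional modules that are \emph{nilpotent}, i.e., killed by a power of $\mm$. Put $\Mm := \bigoplus_\beta \Mm_\beta$. Extension groups in $\Mm_\beta$ agree with those over $H(\beta)$, because $\hH(\beta)$ is flat over $H(\beta)$ and is a projective pro-object of $\Mm_\beta$.

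Fix a convex total order $\succeq$ on $\sR_C^+$. A \emph{Kostant partition} of $\beta$ is a sequence $\bfm = (\beta_1 \succeq \cdots \succeq \beta_l)$ of positive roots with sum $\beta$. Let $\bfm!$ be the product of the factorials of its multiplicities. The following theorem holds in any characteristic. The symmetric case in characteristic zero is due to Kato~\cite{Kato14}.

\begin{Thm}[McNamara~\cite{McNamara15}, Brundan-Kleshchev-McNamara~\cite{BKM14}]
\label{Thm:BKM}
For each Kostant partition $\bfm$, there are a simple module $S(\bfm)$ and a finitely generated graded module $\std(\bfm)$ with the following properties. Grading shifts are omitted.
\begin{enumerate}
\item The $S(\bfm)$ are the simple objects of $\Mm$. The modules
\[
\pstd(\bfm) := S(\beta_1) \circ \cdots \circ S(\beta_l), \qquad \pcstd(\bfm) := S(\beta_l) \circ \cdots \circ S(\beta_1)
\]
have head $S(\bfm)$ and socle $S(\bfm)$ respectively. Their common decomposition matrix is unitriangular.
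\item For $\beta \in \sR_C^+$, we have $\End(\std(\beta)) = \kk[y]$ with $\deg y = 2\kappa_\beta$. The module $\std(\beta)$ is free over $\kk[y]$, and $\std(\beta)/(y) \cong S(\beta)$. In general,
$\std(\beta_1) \circ \cdots \circ \std(\beta_l) \cong \std(\bfm)^{\oplus \bfm!}$.
\item Every finitely generated graded projective module has a finite filtration by modules $\std(\bfm)$. The space $\Ext^n(\std(\bfm), \pcstd(\bfn))$ is $\kk$ if $n = 0$ and $\bfm = \bfn$, and is zero otherwise.
\item The graded algebra $H(\beta)$ has global dimension equal to the height of $\beta$.
\end{enumerate}
\end{Thm}

\section{Representations of quantum affine algebras over $\kk$}
\label{Sec:Weyl}

\subsection{Integral forms}
We label the Dynkin diagram of $\g$ by $I = \{0\} \sqcup I_0$ as in \cite{BN04, Naoi21}, and let $\g_0$ be the simple Lie algebra attached to $I_0$. We normalize $q$ so that a shortest simple root has $q_i = q$, except in type $A_{2n}^{(2)}$, where it has $q_i = q^{1/2}$. For $i \in I_0$, let $d_i$ be the least positive integer such that $\alpha_i + d_i\delta$ is a root. Let $\cP = \bigoplus_{i \in I_0} \Z\varpi_i$ be the lattice of classical weights of level zero, and $\cP^+ = \sum_i \Z_{\ge 0}\varpi_i$. The lattice $\cP$ has a Euclidean norm $|\cdot|$ invariant under the Weyl group $W_0$ of $\g_0$.

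Put $\A := \Z[q^{\pm 1/2}]$. Let $U_\A = \bigoplus_{\lambda \in \cP} U_\A a_\lambda$ be Lusztig's modified form \cite[Chapter 23]{Lusztig93} of $U'_q(\g)$. It is generated by the elements $e_i^{(n)}a_\lambda$ and $f_i^{(n)}a_\lambda$ with $i \in I$ and $n \ge 0$, where the $a_\lambda$ are the weight idempotents. We use the coproduct of \cite{Kashiwara02, BN04}. For a commutative $\A$-algebra $F$, put $U_F := F \otimes_\A U_\A$. All modules are direct sums of their weight spaces.

We fix a square root of $\zeta$, so that $\kk$ is an $\A$-algebra. We write $U := U_\kk$ and let $\Cc$ be the category of finite-dimensional $U$-modules. The two duals of $M \in \Cc$ are denoted by $M^*$ and ${}^*M$.

Choose a complete discrete valuation ring $\OO$ of characteristic zero with residue field $\kk$, containing the sixth roots of unity. One can take $\kk[\![t]\!]$ or a finite extension of the ring of Witt vectors. A bar denotes reduction to $\kk$. Since $\zeta^{1/2}$ has uncountably many lifts to $\OO$, one of them is transcendental over $\Q$, and we identify it with $q^{1/2}$. Let $K$ be an algebraic closure of $\Frac \OO$. The usual theory for generic $q$ applies over $K$.

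For a unit $t \in F$, the \emph{spectral shift by $t$} multiplies the actions of $e_0^{(n)}$ and $f_0^{(n)}$ by $t^n$ and $t^{-n}$. It is a monoidal autoequivalence.

\subsection{Weyl modules}
For $\lambda = \sum_i l_i \varpi_i \in \cP^+$, let $\bW_\A(\lambda) = U_\A w_\lambda$ be the integral form of Kashiwara's extremal weight module. It is the quotient of $U_\A a_\lambda$ by the span of those canonical basis elements $G(b)$ for which $b^*$ is not extremal \cite[Section 8.2]{Kashiwara94}. We call it the \emph{global Weyl module}. Put
\[
\R_\A(\lambda) := \bigotimes_{i \in I_0} \A[z_{i,1}^{\pm 1}, \ldots, z_{i, l_i}^{\pm 1}]^{\SG_{l_i}}.
\]
A subscript indicates base change, and the subscript $\kk$ is omitted.

\begin{Thm}[Kashiwara, Beck-Nakajima]
\label{Thm:BN}
The algebra $\R_\A(\lambda)$ acts on $\bW_\A(\lambda)$ by $U_\A$-linear maps, and the following hold.
\begin{enumerate}
\item The weights of $\bW_\A(\lambda)$ lie in the convex hull of $W_0\lambda$. The weight space of weight $\lambda$ is free over $\R_\A(\lambda)$ with basis $w_\lambda$.
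\item $\bW_\A(\lambda)$ is free over $\R_\A(\lambda)$ of rank $\prod_i n_i^{l_i}$, where $n_i < \infty$ is the rank of $\bW_\A(\varpi_i)$. The automorphism $z_i := z_{i,1}$ of $\bW_\A(\varpi_i)$ has degree $d_i\delta$.
\item If $\bi = (i_1, \ldots, i_d)$ and $\lambda = \sum_k \varpi_{i_k}$, then $w_\lambda \mapsto w_{\varpi_{i_1}} \otimes \cdots \otimes w_{\varpi_{i_d}}$ defines a homomorphism
\[
\Phi_\bi \colon \bW_\A(\lambda) \otimes_{\R_\A(\lambda)} \A[z_1^{\pm 1}, \ldots, z_d^{\pm 1}] \to \bW_\A(\varpi_{i_1}) \otimes \cdots \otimes \bW_\A(\varpi_{i_d}),
\]
where $z_k$ now denotes the variable of the $k$-th factor.
\item Lusztig's form contains commuting elements of weight $0$, the coefficients of series $\Lambda_i(u)$ for $i \in I_0$, such that $\Lambda_i(u) w_\lambda = \prod_k (1 - z_{i,k}u) w_\lambda$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1)--(3), see \cite[Section 5]{Kashiwara02}, \cite[Theorem 4.16 and Section 6]{BN04} and \cite[Sections A(i), A(ii)]{Nakajima15}. The order of the factors in (3) is immaterial for $\R_\A(\lambda)$-linearity, since the normalized $R$-matrices are linear in the $z_k$.

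In (4), $\Lambda_i(u)$ is the usual exponential of the Drinfeld generators $h_{i,k}$ with $k > 0$, whose eigenvalue on an $\ell$-highest weight vector is the Drinfeld polynomial. Its integrality is proved in \cite{BCP99} and \cite[Section 3]{BN04}. We have rescaled the variables of \cite{Kashiwara02} by signs and powers of $q^{1/2}$ to match the Drinfeld polynomials, see \cite[Section 3]{Naoi21}.
\end{proof}

The next proposition is the integral version of \cite[Proposition 8.2.2]{Kashiwara94}. We explain how to transfer Kashiwara's argument to $\kk$.

\begin{Prop}
\label{Prop:univ}
Let $\lambda \in \cP^+$, and let $M$ be a $U$-module whose weights have norm at most $|\lambda|$. Then evaluation at $w_\lambda$ gives $\Hom_U(\bW(\lambda), M) \cong M_\lambda$. Moreover, $M_{w\lambda} \cong M_\lambda$ for all $w \in W_0$.
\end{Prop}

\begin{proof}
Let $\mu \in W_0\lambda$, $v \in M_\mu$ and $i \in I$. Assume $n := \langle h_i, \mu \rangle \ge 0$, the other case being symmetric. The bound on the weights gives $e_i^{(k)}v = 0$ for $k > 0$ and $f_i^{(k)}v = 0$ for $k > n$. Put $S_i v := f_i^{(n)}v$.

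Set $m_i = 0$ and choose large integers $m_j$ for $j \ne i$. Let $N$ be the quotient of $U_\A a_\mu$ by the left ideal generated by
\[
e_j^{(k)}a_\mu \quad (k > m_j), \qquad f_j^{(k)}a_\mu \quad (k > m_j + \langle h_j, \mu \rangle)
\]
for $j \in I$. There is a homomorphism $N \to M$ sending $a_\mu$ to $v$. By \cite[Section 23.3]{Lusztig93}, $N$ is the integral form of the tensor product of an integrable lowest weight module and an integrable highest weight module. In particular it is torsion-free. Hence $v$ satisfies every relation with coefficients in $U_\A$ that holds for the $i$-extremal vectors of weight $\mu$ in integrable modules over $\Q(q^{1/2})$.

These relations include $S_iS_iv = v$, which proves the last assertion. By \cite[Sections 6.4 and 8.2]{Kashiwara94}, they also include
\[
G(b)v = \begin{cases} G((S_i b^*)^*)\, S_i v & \text{if $b^*$ is $i$-extremal}, \\ 0 & \text{otherwise} \end{cases}
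\]
for each canonical basis element $G(b)$ of $U_\A a_\mu$. If $b^*$ is not extremal, finitely many applications of the first line lead to the second, so $G(b)v = 0$. Thus every $v \in M_\lambda$ defines a homomorphism from $\bW(\lambda)$.
\end{proof}

An \emph{$\ell$-weight} is a finite sum $\pi = \sum n_{i,a}\varpi_{i,a}$ with $(i,a) \in I_0 \times \kk^\times$ and $n_{i,a} \in \Z$. It is \emph{dominant} if all $n_{i,a} \ge 0$. Put $\cl(\pi) := \sum n_{i,a}\varpi_i$. For $M \in \Cc$, let $M_\pi \subset M_{\cl(\pi)}$ be the generalized eigenspace on which each $\Lambda_i(u)$ has eigenvalue $\prod_a (1 - au)^{n_{i,a}}$.

The same definitions apply over $K$. There, the $\ell$-weights of a tensor product are the sums of those of the factors, with multiplicities \cite{FR99, Hernandez10}. Suppose that a $U_K$-module has a $U_\OO$-stable lattice and that its $\ell$-weights have parameters in $\OO^\times$. Triangularizing the $\Lambda_i(u)$ over $\OO$, we see that the $\ell$-weights of the reduction are the reductions of its $\ell$-weights.

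A dominant $\pi$ with $\cl(\pi) = \lambda$ defines a maximal ideal $\rr_\pi \subset \R(\lambda)$, with completion $\hR(\pi)$. The \emph{local Weyl module} and the \emph{deformed local Weyl module} are
\[
W(\pi) := \bW(\lambda)/\rr_\pi, \qquad \hW(\pi) := \bW(\lambda) \otimes_{\R(\lambda)} \hR(\pi).
\]
The module $W(\pi)$ is generated by a one-dimensional weight space, so it has a simple head $L(\pi)$. By Proposition~\ref{Prop:univ}, every simple object of $\Cc$ is isomorphic to $L(\pi)$ for a unique dominant $\pi$, and $\End(\hW(\pi)) = \hR(\pi)$. Over $K$, the modules $W_K(\varpi_{i,a}) = L_K(\varpi_{i,a})$ are the fundamental modules. The spectral shift by $t$ takes $\varpi_{i,a}$ to $\varpi_{i, t^{d_i}a}$.

\subsection{Extension groups}

\begin{Prop}
\label{Prop:ext}
Assume that for each $\mu \in \cP^+$ some local Weyl module of highest weight $\mu$ is simple. Let $\pi$ be dominant, $\lambda = \cl(\pi)$ and $M \in \Cc$.
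\begin{enumerate}
\item If the weights of $M$ have norm at most $|\lambda|$, then $\Hom(\hW(\pi), M) \cong M_\pi$ and $\Ext^n_\Cc(\hW(\pi), M) = 0$ for $n > 0$.
\item If the weights of $M$ have norm less than $|\lambda|$, then $\Ext^n_\Cc(W(\pi), M) = 0$ for $n \ge 0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Enumerate $\cP^+ = \{\mu_1, \mu_2, \ldots\}$ by weakly increasing norm, with $\lambda$ last among the weights of its norm. Let $A_k$ be the quotient of $U$ by the ideal generated by the $a_\nu$ with $\nu \notin W_0\{\mu_1, \ldots, \mu_k\}$. Let $\Cc_k$ be the category of finite-dimensional $A_k$-modules, and $\hA_k$ the inverse limit of the finite-dimensional quotient algebras of $A_k$. The projective pro-objects of $\Cc_k$ are the direct summands of products of copies of $\hA_k$.

Fix $k$, and write $A = A_k$, $a = a_{\mu_k}$ and $\R = \R(\mu_k)$. Proposition~\ref{Prop:univ} and Theorem~\ref{Thm:BN}~(1) give
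\[
Aa \cong \bW(\mu_k), \qquad aAa \cong \R, \qquad A/AaA = A_{k-1}.
\]
The anti-involution exchanging $e_i$ and $f_i$ shows that $aA$ is free over $\R$, of the same rank as $Aa$. Consider the pairing $aA \times Aa \to \R$. Modulo $\rr_\rho$, its right radical is a proper submodule of $W(\rho)$. By our assumption, the determinant of the pairing is therefore non-zero.

Let $\hR := \prod_{\cl(\rho) = \mu_k} \hR(\rho)$. A submodule $N \subset Aa$ of finite codimension contains $Aa \cdot aN$, and $aN$ is an ideal of $\R$ of finite codimension. Hence
\begin{equation}
\label{Eq:proj}
\hA a = Aa \otimes_\R \hR = \prod_{\cl(\rho) = \mu_k} \hW(\rho),
\end{equation}
and likewise $a\hA = \hR \otimes_\R aA$. The determinant above is not a zero divisor in $\hR$, so the composite
\[
\hA a \otimes_{\hR} a\hA \to \hA \to \End_{\hR}(\hA a)
\]
is injective. Thus $\hA a \hA$ is a finite direct sum of copies of $\hA a$. It is a closed ideal, with quotient $\hA_{k-1}$.

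For $Y \in \Cc_{k-1}$ we have $\Hom(\hA a, Y) = 0$, and hence $\Ext^n_{\Cc_k}(\hA_{k-1}, Y) = 0$ for $n > 0$. It follows that the inclusion $\Cc_{k-1} \subset \Cc_k$ preserves all extension groups. The same is then true for $\Cc_k \subset \Cc = \bigcup_k \Cc_k$. Taking $\mu_k = \lambda$, we obtain (1) from \eqref{Eq:proj}. Assertion (2) follows from (1) and the Koszul resolution of $W(\pi)$ by direct sums of copies of $\hW(\pi)$.
\end{proof}

\section{The Hernandez-Leclerc category over $\kk$}
\label{Sec:HL}

\subsection{Q-data}
We follow \cite{FO21} and \cite[Section 5]{Naoi21}. To $\g$ one attaches a simply-laced simple Lie algebra $\sg$, with set of vertices $\sI$ and positive roots $\sR^+$, and a diagram automorphism $\sigma$ of order $r$ with $\sI/\sigma = I_0$. We write $\imath \sim \jmath$ for adjacent vertices, and $\imath \mapsto \imath^*$ for the involution induced by $-w_0$.

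\emph{Untwisted types.} If $\g_0$ is simply-laced, then $\sg = \g_0$ and $r = 1$. If $\g_0$ is of type $B_n$, $C_n$, $F_4$, $G_2$, then $\sg$ is of type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ and $r = 2, 2, 2, 3$ respectively. Let $s_\imath$ be the size of the $\sigma$-orbit of $\imath$. Put $\sh := rh^\vee$, where $h^\vee$ is the dual Coxeter number of $\g_0$.

\emph{Twisted types.} If $\g$ is of type $X_N^{(r)}$, then $\sg$ is of type $X_N$. Put $s_\imath := 1$, and let $\sh$ be the Coxeter number of $\sg$. We identify $I_0$ with a connected set of orbit representatives in $\sI$. Then $d_i = r$ if $\sigma i = i$, and $d_i = 1$ otherwise. Fix a primitive $r$-th root of unity $\omega \in \OO$.

A \emph{Q-datum} $Q$ is given by a function $\xi \colon \sI \to \Z$ subject to two conditions. If $\imath \sim \jmath$ and $s_\imath = s_\jmath$, then $|\xi_\imath - \xi_\jmath| = s_\imath$. If $\imath \sim \jmath$ and $s_\imath < s_\jmath$, then there is a unique $\jmath'$ in the orbit of $\jmath$ with $|\xi_\imath - \xi_{\jmath'}| = 1$ and $\xi_{\sigma^l \jmath'} = \xi_{\jmath'} - 2l$ for $0 \le l < r$. Put
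\[
\hI := \{(\imath, p) \in \sI \times \Z \mid p - \xi_\imath \in 2s_\imath\Z\}, \qquad
\hI_Q := \{(\imath, p) \in \hI \mid \xi_{\imath^*} - \sh < p \le \xi_\imath\}.
\]
The set $\hI_Q$ is a fundamental domain for the permutation $\DD(\imath, p) := (\imath^*, p + \sh)$ of $\hI$. Define the \emph{level} by $\lv(\sv) = n$ for $\sv \in \DD^n \hI_Q$. Then
\begin{equation}
\label{Eq:level}
\lv(\imath, p) \le 2n \iff p \le \xi_\imath + 2n\sh.
\end{equation}
The (twisted) Auslander-Reiten quiver of $Q$ gives a bijection $\phi \colon \sR^+ \to \hI_Q$. We put $\sv_\imath := \phi(\alpha_\imath)$.

For $\sv = (\imath, p) \in \hI$, put $p(\sv) := p$, and let $i = i(\sv) \in I_0$ be the orbit of $\imath$. Define
\[
a(\sv) := \begin{cases} q^p & \text{if $\g$ is untwisted}, \\ (\omega^k q^p)^{d_i} & \text{if $\g$ is twisted and $\imath = \sigma^k i$}. \end{cases}
\]
The $\ell$-weights $\varpi_\sv := \varpi_{i(\sv), a(\sv)}$ over $K$ are pairwise distinct. We write $L_K(\sv) := L_K(\varpi_\sv)$, and let $\bar\varpi_\sv$ be the reduction of $\varpi_\sv$.

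\begin{Def}
The category $\Cc_Q$ is the Serre subcategory of $\Cc$ whose simple objects are the $L(\pi)$ with $\pi \in \sum_{\sv \in \hI_Q} \Z_{\ge 0}\bar\varpi_\sv$.
\end{Def}

\subsection{The generic case}
Over $K$, there is a unique intertwiner
\[
R_{ij} \colon \bW_K(\varpi_i) \otimes \bW_K(\varpi_j) \to K(z_1, z_2) \otimes_{K[z_1^{\pm 1}, z_2^{\pm 1}]} \bigl( \bW_K(\varpi_j) \otimes \bW_K(\varpi_i) \bigr)
\]
which is linear in $z_1, z_2$ and sends $w_{\varpi_i} \otimes w_{\varpi_j}$ to $w_{\varpi_j} \otimes w_{\varpi_i}$. Here $z_1$ acts on $\bW_K(\varpi_i)$ and $z_2$ on $\bW_K(\varpi_j)$. This is the \emph{normalized $R$-matrix}. Its denominator $D_{ij}(z_1, z_2)$ is homogeneous for $\deg z_1 = d_i$ and $\deg z_2 = d_j$. Up to a unit, it is therefore a product of irreducible binomials
\begin{equation}
\label{Eq:binomial}
B_{a,b} = (z_1/a)^{d_j/\gcd(d_i, d_j)} - (z_2/b)^{d_i/\gcd(d_i, d_j)}.
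\end{equation}
At least one of the two exponents is $1$. The zero set of $B_{a,b}$ is the orbit of $(a,b)$ under spectral shifts.

For $\sv, \sw \in \hI$, put $B_{\sv, \sw} := B_{a(\sv), a(\sw)}$, and let $\oo(\sv, \sw)$ be its multiplicity in $D_{i(\sv) i(\sw)}$. The sum $\dd(\sv, \sw) := \oo(\sv, \sw) + \oo(\sw, \sv)$ is the invariant $\dd(L_K(\sv), L_K(\sw))$ of \cite{KKOP20}. That invariant is a non-negative integer defined for any two simple modules. By \cite[Section 4]{KKOP20},
\begin{equation}
\label{Eq:subadd}
\dd(S, L) \le \dd(M, L) + \dd(N, L) \quad \text{for every simple subquotient $S$ of $M \otimes N$}.
\end{equation}

We use the following known results.

\begin{Thm}
\label{Thm:generic}
Let $\sv, \sw \in \hI$.
\begin{enumerate}
\item $L_K(\DD\sv)^* \cong L_K(\sv)$. Any fundamental module $L$ with $\dd(L_K(\sv), L) > 0$ is of the form $L_K(\sv')$ with $\sv' \in \hI$.
\item If $\oo(\sv, \sw) > 0$, then $p(\sv) < p(\sw)$. If $D_{i_k i_l}(a_k, a_l) \ne 0$ for all $k < l$, then $L_K(\varpi_{i_1, a_1}) \otimes \cdots \otimes L_K(\varpi_{i_d, a_d})$ is generated by its highest weight vector.
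\item We have $\dd(\sv, \DD\sv) > 0$, and $\dd(\sv, \sw) = 0$ if $|\lv(\sv) - \lv(\sw)| \ge 2$. Moreover, $\dd(\sv_\imath, \sv_\jmath)$ is $1$ if $\imath \sim \jmath$, and $0$ otherwise.
\item For $\alpha \in \sR^+$, the module $L_K(\phi(\alpha))$ is a subquotient of a tensor product of modules $L_K(\sv_\imath)$.
\item If $\alpha, \alpha', \alpha + \alpha' \in \sR^+$, then $p(\phi(\alpha + \alpha'))$ lies strictly between $p(\phi(\alpha))$ and $p(\phi(\alpha'))$.
\item Every $\ell$-weight of $L_K(\sv)$ other than the highest one is a non-zero sum $\sum n_{\sv'}\varpi_{\sv'}$ over $\sv' \in \hI$ with $p(\sv) \le p(\sv') \le p(\sv) + \sh$. Among its non-zero coefficients, those with $p(\sv')$ maximal are negative.
\end{enumerate}
\end{Thm}

\begin{proof}
For (1), (3) and (4) in all types, see \cite[Sections 2, 4 and 6]{KKOP24}. For (2), see \cite[Propositions 9.3 and 9.4]{Kashiwara02}. Any ordering of $\sR^+$ by weakly decreasing $p \circ \phi$ comes from a reduced word for $w_0$ \cite{Bedard99, FO21}. Hence every such ordering is convex, which gives (5). Assertion (6) is proved in \cite[Section 6]{FM01} for untwisted types. It follows for twisted types, because the twisted $q$-character of a fundamental module is the folding of the untwisted one \cite[Section 4]{Hernandez10}.
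\end{proof}

\subsection{The condition $(\star)$}
For $k \in \Z/r\Z$ and $m \in \Z$, put $g_{k,m}(\imath, p) := (\sigma^k\imath, p + m)$. Let $T$ be the group of those $g_{k,m}$ that preserve $\hI$. This means $m \equiv -2k \pmod{2r}$ in untwisted types, $m \equiv k \pmod 2$ in type $A_{2n}^{(2)}$, and $m$ even in the other twisted types. The group $T$ commutes with $\DD$ and acts transitively on each fiber of $\sv \mapsto i(\sv)$.

Put $c(g_{k,m}) := q^m$ in untwisted types and $c(g_{k,m}) := \omega^k q^m$ in twisted types. Then $L_K(g\sv)$ is the spectral shift of $L_K(\sv)$ by $c(g)$. In particular $T$ preserves $\oo$. We define
\[
G := \{g \in T \mid \overline{c(g)} = 1\}, \qquad G_0 := \{g_{k,m} \in G \mid m = 0\}.
\]
In the folded case, $G_0$ is generated by $\sigma = g_{1,0}$. In every other case, $G_0$ is trivial and all the $d_i$ are invertible in $\kk$. We have
\begin{equation}
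\label{Eq:orbit}
\bar\varpi_\sv = \bar\varpi_\sw \iff \sw \in G\sv.
\end{equation}
Indeed, if $\bar\varpi_\sv = \bar\varpi_\sw$, then $\sw = g\sv$ for some $g \in T$ with $\overline{c(g)}{}^{\,d_{i(\sv)}} = 1$. If $d_{i(\sv)} > 1$, then $g_{1,0}$ fixes $\sv$, and we can multiply $g$ by a power of it to obtain an element of $G$.

\begin{Def}
\label{Def:star}
We consider the following condition.
\begin{itemize}
\item[$(\star)$] For each $g_{k,m} \in G$ with $m \ge 0$, either $m = 0$ and $\xi \circ \sigma^k = \xi$, or
\begin{equation}
\label{Eq:ineq}
m \ge 2\sh + \max_{\imath \in \sI} (\xi_{\sigma^k\imath} - \xi_\imath).
\end{equation}
\end{itemize}
\end{Def}

\begin{Rem}
\label{Rem:explicit}
Let $e$ be the order of $\zeta^2$. In untwisted types, $G$ is generated by $g_{-e, 2e}$, or is trivial if $e = \infty$. It suffices to test the generator. Unwinding the definitions, we get the following.
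\begin{enumerate}
\item In untwisted types $A$, $C$, $D$, $E$, $G$, the condition $(\star)$ means $e \ge \sh$.
\item In untwisted types $B$, $F$, it means $e \ge \sh$ if $e$ is even or infinite, and $e \ge \sh + \frac12 \max_\imath |\xi_{\sigma\imath} - \xi_\imath|$ if $e$ is odd.
\item In twisted types with $\xi \circ \sigma = \xi$, it means that $\zeta^{2r}$ has order at least $\sh$.
\item In the folded case, it means that $\xi \circ \sigma = \xi$ and $e \ge \sh$.
\end{enumerate}
Outside the folded case, $(\star)$ always holds when $\zeta$ is not a root of unity.
\end{Rem}

\begin{Lem}
\label{Lem:star}
The condition $(\star)$ holds if and only if $\bar\varpi_\sv \ne \bar\varpi_{\DD\sw}$ for all $\sv, \sw \in \hI_Q$. If it holds, then $G_0$ preserves the level, and each $g = g_{k,m} \in G \setminus G_0$ satisfies $|m| \ge 2\sh$ and $|\lv(g\sv) - \lv(\sv)| \ge 2$ for all $\sv \in \hI$.
\end{Lem}

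\begin{proof}
Let $g = g_{k,m} \in T$. By \eqref{Eq:level}, the inequality \eqref{Eq:ineq} says that $g^{-1}$ maps $\{\lv \le 0\}$ into $\{\lv \le -2\}$. Since $g$ commutes with $\DD$, this is equivalent to $\lv(g\sv) \ge \lv(\sv) + 2$ for all $\sv$, and also to $\lv \ge 2$ on $g\hI_Q$. It implies $m \ge 2\sh$. Similarly, $g\hI_Q = \hI_Q$ if and only if $m = 0$ and $\xi \circ \sigma^k = \xi$. With \eqref{Eq:orbit}, this proves all the assertions except the ``if'' part.

Suppose that $\bar\varpi_\sv \ne \bar\varpi_{\DD\sw}$ for all $\sv, \sw \in \hI_Q$, and let $g \in G$. Then $g\hI_Q$ has no element of level $\pm 1$. By Theorem~\ref{Thm:generic}~(3), the levels of $g\sv_\imath$ and $g\sv_\jmath$ differ by at most one when $\imath \sim \jmath$. So the levels of the $g\sv_\imath$ fill an interval $[n, n']$ which does not contain $\pm 1$.

Let $\sv \in \hI_Q$. By Theorem~\ref{Thm:generic}~(3), (4) and \eqref{Eq:subadd}, we have $\dd(g\sv, \sw) = 0$ whenever $\lv(\sw) \notin [n-1, n'+1]$. Taking $\sw = \DD^{\pm 1}g\sv$, we get $\lv(g\sv) \in [n, n']$. Thus $g\hI_Q$ is equal to $\hI_Q$, or lies in $\{\lv \ge 2\}$, or lies in $\{\lv \le -2\}$. In the last case $g^{-1}$ satisfies \eqref{Eq:ineq}, so $m < 0$. This proves $(\star)$.
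\end{proof}

\begin{Lem}
\label{Lem:dual}
For any $\kk$, $\zeta$ and $\sw \in \hI$, we have $L(\bar\varpi_{\DD\sw})^* \cong L(\bar\varpi_\sw)$.
\end{Lem}

\begin{proof}
The simple module $L(\bar\varpi_{\DD\sw})^*$ embeds in $W(\bar\varpi_{\DD\sw})^*$, which is the reduction of a lattice in $L_K(\sw)$. By Proposition~\ref{Prop:univ}, it contains the weight $-w_0\varpi_{i(\DD\sw)} = \varpi_{i(\sw)}$. This weight is dominant and of maximal norm. Its weight space is one-dimensional, of $\ell$-weight $\bar\varpi_\sw$.
\end{proof}

\begin{Lem}
\label{Lem:factor}
Let $\sv, \sw \in \hI$. Up to a scalar, each irreducible factor $B$ of $D_{i(\sv)i(\sw)}$ is of the form $B_{\sv', \sw'}$, and so has coefficients in $\OO^\times$. If its reduction vanishes at $(\bar a(\sv), \bar a(\sw))$, then $B = B_{\sv, g\sw}$ up to a unit, for some $g \in G$. If moreover $(\star)$ holds and $\lv(\sv) = \lv(\sw)$, then $g \in G_0$.
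\end{Lem}

\begin{proof}
Suppose that $B$ is linear in $z_2$. Its zero set contains a unique point $(a(\sv), b)$. By Theorem~\ref{Thm:generic}~(1), $b = a(\sw')$ for some $\sw'$ with $i(\sw') = i(\sw)$, so $B = B_{\sv, \sw'}$. If the reduction vanishes at the given point, then $\bar\varpi_{\sw'} = \bar\varpi_\sw$, and \eqref{Eq:orbit} applies. If $B$ is linear in $z_1$, we get in the same way $B = B_{g^{-1}\sv, \sw}$, which has the same zero set as $B_{\sv, g\sw}$. Finally, $\oo(\sv, g\sw) > 0$, so the last assertion follows from Theorem~\ref{Thm:generic}~(3) and Lemma~\ref{Lem:star}.
\end{proof}

From now on, we normalize $D_{ij}$ as a product of binomials $B_{\sv', \sw'}$.

\subsection{Factorization of Weyl modules}
By Theorem~\ref{Thm:BN}, the map $\Phi_\bi$ over $\OO$ is a map between free $\OO[z_1^{\pm 1}, \ldots, z_d^{\pm 1}]$-modules of the same finite rank. Its determinant is defined up to a unit.

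\begin{Prop}
\label{Prop:det}
Assume $(\star)$, and let $\bi = (i_1, \ldots, i_d)$.
\begin{enumerate}
\item Each $W(\bar\varpi_\sv)$ is simple. For suitable $a_k \in \kk^\times$, the module $\bigotimes_k W(\varpi_{i_k, a_k})$ is simple and isomorphic to $W(\sum_k \varpi_{i_k, a_k})$.
\item Up to a unit of $\OO[z_1^{\pm 1}, \ldots, z_d^{\pm 1}]$, the determinant $\det \Phi_\bi$ is a product of binomials dividing the $D_{i_k i_l}(z_k, z_l)$ with $k < l$. The map $D_{ij}R_{ij}$ is defined over $\OO[z_1^{\pm 1}, z_2^{\pm 1}]$.
\item Let $\sv_1, \ldots, \sv_d \in \hI$ be any elements of the same level with $i(\sv_k) = i_k$ and $p(\sv_1) \ge \cdots \ge p(\sv_d)$. Then the reduction of $\det \Phi_\bi$ does not vanish at $(\bar a(\sv_1), \ldots, \bar a(\sv_d))$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $\rho = \sum n_\sw \varpi_\sw$ be a non-highest $\ell$-weight of $L_K(\sv)$. By Theorem~\ref{Thm:generic}~(6), the values of $p$ on its support differ by at most $\sh$. By \eqref{Eq:orbit} and Lemma~\ref{Lem:star}, two terms of $\rho$ can have the same reduction only if they have the same value of $p$. The terms with maximal $p$ are all negative, so $\bar\rho$ is not dominant. Thus $W(\bar\varpi_\sv)$ has only one dominant $\ell$-weight, with multiplicity one. Every simple module has a dominant $\ell$-weight, so $W(\bar\varpi_\sv)$ is simple.

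Now choose $\sw_k \in \hI$ with $i(\sw_k) = i_k$, and shift $L_K(\sw_k)$ by $t_k \in \OO^\times$. Since $\kk$ is infinite, we can choose the $t_k$ so that the reduced $\ell$-weights of different factors have disjoint supports. The reduction of the tensor product then has only one dominant $\ell$-weight, with multiplicity one, so it is simple. The corresponding specialization of $\Phi_\bi$ is therefore surjective, and hence bijective.

(2) By Theorem~\ref{Thm:generic}~(2), the zero set of $\det\Phi_\bi$ over $K$ is contained in that of $\prod_{k<l} D_{i_k i_l}(z_k, z_l)$. So $\det \Phi_\bi$ is the product of a constant, a monomial and binomials as in the statement. The binomials are primitive by Lemma~\ref{Lem:factor}, so the constant lies in $\OO$ by Gauss's lemma. It is a unit by (1).

The matrix entries of $D_{ij}R_{ij} = D_{ij}\Phi_{(j,i)}\Phi_{(i,j)}^{-1}$ are Laurent polynomials over $\Frac \OO$. They become integral after multiplication by the primitive polynomial $\det \Phi_{(i,j)}$. By Gauss's lemma they are integral.

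(3) Otherwise, (2) and Lemma~\ref{Lem:factor} give $\oo(\sv_k, g\sv_l) > 0$ for some $k < l$ and $g \in G_0$. Then $p(\sv_k) < p(g\sv_l) = p(\sv_l)$, a contradiction.
\end{proof}

Let $\pi = \sum_{k=1}^d \bar\varpi_{\sw_k}$ with $\sw_k \in \hI_Q$ and $p(\sw_1) \ge \cdots \ge p(\sw_d)$. Put $\DD\pi := \sum_k \bar\varpi_{\DD\sw_k}$, and define the \emph{dual local Weyl module} by $W^\vee(\pi) := W(\DD\pi)^*$. Let $\pi!$ be the product of the factorials of the coefficients of $\pi$.

\begin{Cor}
\label{Cor:Weyl}
Assume $(\star)$. For $\pi$ as above, we have
\begin{gather*}
W(\pi) \cong L(\bar\varpi_{\sw_1}) \otimes \cdots \otimes L(\bar\varpi_{\sw_d}), \qquad
W^\vee(\pi) \cong L(\bar\varpi_{\sw_d}) \otimes \cdots \otimes L(\bar\varpi_{\sw_1}), \\
\hW(\pi)^{\oplus \pi!} \cong \hW(\bar\varpi_{\sw_1}) \hat\otimes \cdots \hat\otimes \hW(\bar\varpi_{\sw_d}).
\end{gather*}
For two such $\ell$-weights $\pi$ and $\pi'$, we have
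\[
\Ext^n_\Cc(\hW(\pi), W^\vee(\pi')) = \begin{cases} \kk & \text{if $n = 0$ and $\pi = \pi'$}, \\ 0 & \text{otherwise}. \end{cases}
\]
\end{Cor}

\begin{proof}
By Proposition~\ref{Prop:det}~(3), the map $\Phi_\bi$ becomes an isomorphism after completion at $(\bar a(\sw_k))_k$. The completed ring is free of rank $\pi!$ over $\hR(\pi)$. This gives the first and third isomorphisms. For the second, apply the same argument to $\DD\pi$ and use Lemma~\ref{Lem:dual}.

Proposition~\ref{Prop:ext} applies by Proposition~\ref{Prop:det}~(1). The only dominant weight of maximal norm in $W^\vee(\pi')$ is $\cl(\pi')$. Its weight space is one-dimensional, of $\ell$-weight $\pi'$. So Proposition~\ref{Prop:ext}~(1) settles the case $|\cl(\pi)| \ge |\cl(\pi')|$. In the other case, for $M = \hW(\pi)/\rr_\pi^k$, we have
\[
\Ext^n_\Cc(M, W^\vee(\pi')) \cong \Ext^n_\Cc(W(\DD\pi'), {}^*M) = 0
\]
by Proposition~\ref{Prop:ext}~(2). It remains to take the limit over $k$.
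\end{proof}

\section{The Kang-Kashiwara-Kim functor over $\kk$}
\label{Sec:KKK}

We assume $(\star)$ throughout this section, except in Theorem~\ref{Thm:iff}.

\subsection{The root system}
Outside the folded case, let $J := \sI$, let $C$ be the Cartan matrix of $\sg$, and put $[\alpha] := \alpha$.

In the folded case, let $J := I_0 \subset \sI$, and let $C$ be the Cartan matrix of $\g_0 = \sg^\sigma$. Let $\alpha \mapsto [\alpha]$ be the restriction of roots, so that $[\alpha_{\sigma^k\jmath}] = \alpha_\jmath$ for $\jmath \in J$. It identifies $\sR_C^+$ with $\sR^+/\sigma$, and the $\sigma$-fixed roots with the long roots. The root vectors of $\sg^\sigma$ are orbit sums of root vectors of $\sg$. Taking brackets, we see that each relation $\beta + \beta' = \beta''$ in $\sR_C^+$ lifts to one in $\sR^+$. Since $\xi \circ \sigma = \xi$, the quiver $Q$ is $\sigma$-stable and $\phi$ is $\sigma$-equivariant.

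In both cases, for $\beta = [\alpha] \in \sR_C^+$, we can therefore define
\[
\pi_\beta := \bar\varpi_{\phi(\alpha)}, \qquad L_\beta := L(\pi_\beta) = W(\pi_\beta), \qquad p(\beta) := p(\phi(\alpha)).
\]
The $\pi_\beta$ are pairwise distinct, by \eqref{Eq:orbit} and Lemma~\ref{Lem:star}. We have $\kappa_\beta = d_{i(\phi(\alpha))}$ in the folded case, and $\kappa_\beta = 1$ otherwise.

Fix a total order on $\sR_C^+$ such that $\beta \succ \beta'$ whenever $p(\beta) > p(\beta')$. It is convex by Theorem~\ref{Thm:generic}~(5). For a Kostant partition $\bfm = (\beta_1, \ldots, \beta_l)$, put $\pi_\bfm := \sum_k \pi_{\beta_k}$. Then $\bfm \mapsto L(\pi_\bfm)$ is a bijection from the set of all Kostant partitions to the set of simple objects of $\Cc_Q$, and $\pi_\bfm! = \bfm!$.

\subsection{Construction of the functor}
\label{Ssec:construct}
We carry out the construction of \cite{KKK18} over $\OO$. For $\imath \ne \jmath$ in $J$, put
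\[
P_{\imath\jmath}(u,v) := \begin{cases} (1+u)^{-c_{\imath\jmath}} - (1+v)^{-c_{\jmath\imath}} & \text{if $\oo(\sv_\imath, \sv_\jmath) = 1$}, \\ 1 & \text{otherwise}. \end{cases}
\]
Let $H_\OO(\beta)$ be the resulting quiver Hecke algebra over $\OO$. Each exponent above is $1$ or $\chr \kk$, so the first polynomial reduces to $u^{-c_{\imath\jmath}} - v^{-c_{\jmath\imath}}$. By Theorem~\ref{Thm:generic}~(3), the algebra $H(\beta) := \kk \otimes_\OO H_\OO(\beta)$ is a graded quiver Hecke algebra of type $C$, to which Theorem~\ref{Thm:BKM} applies.

For $\jmath \in J$ and $i = i(\sv_\jmath)$, define
\begin{equation}
\label{Eq:coord}
\hV_{\OO, \jmath} := \bW_\OO(\varpi_i) \otimes_{\OO[z^{\pm 1}]} \OO[\![x]\!], \qquad z \mapsto a(\sv_\jmath)(1+x)^{d_i/\kappa_{\alpha_\jmath}}.
\end{equation}
The exponent is invertible in $\OO$, so $x$ is a local coordinate at $z = a(\sv_\jmath)$. Put
\[
\hV_\OO^{\otimes\beta} := \bigoplus_{\bj \in J^\beta} \hV_{\OO, \bj}, \qquad \hV_{\OO, \bj} := \hV_{\OO, \jmath_1} \hat\otimes \cdots \hat\otimes \hV_{\OO, \jmath_d}.
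\]
Each summand is free of finite rank over $\OO[\![x_1, \ldots, x_d]\!]$. After extending scalars to the field of fractions, the maps $\Phi_\bi$ identify $\hV_\OO^{\otimes\beta}$ with
\[
\bW_\OO(\lambda) \otimes_{\R_\OO(\lambda)} \bigoplus_{\bj \in J^\beta} \Frac(\OO[\![x_1, \ldots, x_d]\!])\, e(\bj),
\]
where $\lambda$ is the common highest weight of the summands. The group $\SG_d$ acts on the second factor. The transposition $r_k$ acts by the normalized $R$-matrix in positions $k$ and $k+1$.

\begin{Lem}
\label{Lem:action}
The operators \eqref{Eq:tau} preserve $\hV_\OO^{\otimes\beta}$. Hence it is a $(U_\OO, H_\OO(\beta))$-bimodule.
\end{Lem}

\begin{proof}
It suffices to consider two factors $\hV_{\OO, \imath} \hat\otimes \hV_{\OO, \jmath}$, with coordinates $u, v$. If $\imath = \jmath$, Proposition~\ref{Prop:det}~(3) identifies this module with $\bW_\OO(2\varpi_i) \otimes_{\R_\OO(2\varpi_i)} \OO[\![u,v]\!]$. Then $\tau_1$ is the divided difference operator on $\OO[\![u,v]\!]$.

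Let $\imath \ne \jmath$. By Proposition~\ref{Prop:det}~(2), it suffices to show that the denominator equals $P_{\imath\jmath}$ up to a unit of $\OO[\![u,v]\!]$. By Lemma~\ref{Lem:factor}, a non-invertible factor is of the form $B_{\sv_\imath, g\sv_\jmath}$ with $g \in G_0$. Write $g = \sigma^k$. Then $\imath \sim \sigma^k\jmath$ by Theorem~\ref{Thm:generic}~(3). In the folded case, the edges joining two $\sigma$-orbits form a single $\sigma$-orbit, which contains an edge of $J$. So in all cases the factor is $B_{\sv_\imath, \sv_\jmath}$, and its multiplicity is $\oo(\sv_\imath, \sv_\jmath) \le 1$.

Substitute \eqref{Eq:coord} in \eqref{Eq:binomial}. In the folded case we get $P_{\imath\jmath}$. Otherwise we get $(1+u)^n - (1+v)^n$ with $n$ invertible in $\OO$, which is a unit times $u - v$.
\end{proof}

Put $\hV^{\otimes\beta} := \kk \otimes_\OO \hV_\OO^{\otimes\beta} = \bigoplus_\bj \hV_\bj$. For a finitely generated $H(\beta)$-module $M$, define
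\[
\F(M) := \hV^{\otimes\beta} \otimes_{H(\beta)} M = \varprojlim_n \F(M/\mm^n).
\]
This is a pro-object of $\Cc$, and an object of $\Cc$ if $M \in \Mm$. Associativity of tensor products gives natural isomorphisms $\F(M \circ N) \cong \F(M) \hat\otimes \F(N)$, which make $\F$ monoidal.

\begin{Lem}[cf.~\cite{KKK18}]
\label{Lem:flat}
The module $\hV^{\otimes\beta}$ is flat over $H(\beta)$. Hence $\F$ is exact.
\end{Lem}

\begin{proof}
The ideal $\mm$ is generated by $d$ elements, where $d$ is the height of $\beta$. They form a regular sequence on $\hV^{\otimes\beta}$ and kill each simple $S \in \Mm_\beta$. The Koszul complex gives
\[
\dim \Tor_{d+1}^{H(\beta)}(\hV^{\otimes\beta}/\mm, S) \ge \dim \Tor_1^{H(\beta)}(\hV^{\otimes\beta}, S).
\]
The left side is zero by Theorem~\ref{Thm:BKM}~(4). Since $\hV^{\otimes\beta}$ is finitely generated over the Noetherian semiperfect ring $\hH(\beta)$, it is projective over that ring.
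\end{proof}

\subsection{Images of the cuspidal modules}
Applying the same formulas over $K$, with index set $\sI$ and the Cartan matrix of $\sg$, we obtain the original bimodule $\hV_K^{\otimes\alpha}$ of Kang-Kashiwara-Kim. The completed quiver Hecke algebra $\hH_K(\alpha)$ of type $\sg$ acts on it faithfully. The next result is known in all types, see also \cite[Section 6]{KKOP24} and \cite[Section 5]{Naoi21}.

\begin{Thm}[\cite{KKK15, KKKO16, KO19, OS19, Fujita20}]
\label{Thm:KKK}
For each $\alpha \in \sR^+$, there is a finite-dimensional $\hH_K(\alpha)$-module $M$ such that
$\hV_K^{\otimes\alpha} \otimes_{\hH_K(\alpha)} M \cong L_K(\phi(\alpha))$.
\end{Thm}

\begin{Lem}
\label{Lem:lift}
For each $\beta \in \sR_C^+$, there is $\bar M \in \Mm_\beta$ with $\F(\bar M) \cong L_\beta$.
\end{Lem}

\begin{proof}
Write $\beta = [\alpha]$. For $\imath \in \sI$, define $[\imath] \in J$ by $[\alpha_\imath] = \alpha_{[\imath]}$, and put $b_\imath := a(\sv_\imath)/a(\sv_{[\imath]}) - 1$. Outside the folded case, $b_\imath = 0$. In the folded case, $b_\imath$ has the form $\omega^k - 1$, so it lies in the maximal ideal of $\OO$. The map $\imath \mapsto ([\imath], b_\imath)$ is injective. In the coordinate \eqref{Eq:coord} for $[\imath]$, the point $x = b_\imath$ is $z = a(\sv_\imath)$.

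Consider $\bS_\beta \subset \bP_\beta$ over $\OO$. Each $\bi = (\imath_1, \ldots, \imath_d) \in \sI^\alpha$ gives the point $x_k = b_{\imath_k}$ in the component $([\imath_1], \ldots, [\imath_d])$ of $\operatorname{Spec} \bP_\beta$. These points are distinct and form one $\SG_d$-orbit. Let $\pp$ be the kernel of the resulting evaluation $\bS_\beta \to \OO$. For a $\bS_\beta$-module $X$, put $X^\wedge := \varprojlim_n K \otimes_\OO (X/\pp^n)$.

Each component of $\bP_\beta/\pp^n$ is a finite $\OO$-algebra in which the $x_k$ are topologically nilpotent. It is therefore unchanged if we replace polynomials by power series over $\OO$. By the Chinese remainder theorem,
\[
\bP_\beta^\wedge = \bigoplus_{\bi \in \sI^\alpha} K[\![x_1 - b_{\imath_1}, \ldots, x_d - b_{\imath_d}]\!]\, e(\bi), \qquad (\hV_\OO^{\otimes\beta})^\wedge = \hV_K^{\otimes\alpha}.
\]
The operators $r_k$ are the normalized $R$-matrices on both sides.

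We compare $\tau_k e(\bi)$ with the corresponding generator $\tau'_k e(\bi)$ of $\hH_K(\alpha)$. If $\imath_k = \imath_{k+1}$, they differ by a unit of $\bP_\beta^\wedge$ coming from a change of local coordinate. If $[\imath_k] \ne [\imath_{k+1}]$, both are $r_k$ times a local equation of the denominator, so they again differ by a unit. In the remaining case, $\imath_k$ and $\imath_{k+1}$ are distinct non-adjacent vertices of one orbit. Then $\tau_k' e(\bi) = r_k e(\bi)$, while $\tau_k e(\bi) = (x_k - x_{k+1})^{-1}(r_k - 1)e(\bi)$. Here $x_k - x_{k+1}$ is invertible on the components $\bi$ and $r_k\bi$.

Thus $\{\tau_k\}$ and $\{\tau_k'\}$ generate the same algebra together with $\bP^\wedge_\beta$. We obtain a surjection $H_\OO(\beta)^\wedge \to \hH_K(\alpha)$ compatible with the actions. The module $M$ of Theorem~\ref{Thm:KKK} is killed by a power of $\pp$, so
\[
\hV_\OO^{\otimes\beta} \otimes_{H_\OO(\beta)} M \cong L_K(\phi(\alpha)).
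\]

Replace $\OO$ by a finite extension over whose fraction field the $H_\OO(\beta)$-module $M$ is defined. This does not change $\kk$. Since $H_\OO(\beta)/\pp^n$ is finite over $\OO$, there is a stable lattice $M_\OO \subset M$. Its reduction $\bar M$ belongs to $\Mm_\beta$. Both $H_\OO(\beta)$ and $\hV_\OO^{\otimes\beta}$ are flat over $\OO$, so Lemma~\ref{Lem:flat} gives
\[
\Tor_1^{H_\OO(\beta)}(\hV_\OO^{\otimes\beta}, \bar M) = \Tor_1^{H(\beta)}(\hV^{\otimes\beta}, \bar M) = 0.
\]
Hence the finitely generated $\OO$-module $\hV_\OO^{\otimes\beta} \otimes_{H_\OO(\beta)} M_\OO$ is torsion-free. It is a lattice in $L_K(\phi(\alpha))$ with reduction $\F(\bar M)$. So $\F(\bar M)$ has the same $\ell$-weights as $L_\beta$. Only one of them is dominant, by the proof of Proposition~\ref{Prop:det}~(1), and therefore $\F(\bar M) \cong L_\beta$.
\end{proof}

\begin{Prop}
\label{Prop:simple}
For every Kostant partition $\bfm$, we have
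\[
\F(S(\bfm)) \cong L(\pi_\bfm), \qquad \F(\pstd(\bfm)) \cong W(\pi_\bfm), \qquad \F(\pcstd(\bfm)) \cong W^\vee(\pi_\bfm).
\]
\end{Prop}

\begin{proof}
Suppose that $\F(S(\gamma)) \cong L_\gamma$ for all parts $\gamma$ of $\bfm$. Then the last two isomorphisms follow from Corollary~\ref{Cor:Weyl}. By exactness, $\F(S(\bfm))$ is the image of a homomorphism $W(\pi_\bfm) \to W^\vee(\pi_\bfm)$. The target has a simple socle, which contains its highest weight space. So $\F(S(\bfm))$ is $L(\pi_\bfm)$ or zero.

We prove $\F(S(\beta)) \cong L_\beta$ by induction on the height of $\beta \in \sR_C^+$. By Lemma~\ref{Lem:lift} and exactness, $\F(S(\bfm)) \cong L_\beta$ for some Kostant partition $\bfm$ of $\beta$. If $\bfm$ had at least two parts, the induction hypothesis and the previous paragraph would give $\pi_\bfm = \pi_\beta$, which is impossible. So $\bfm = (\beta)$.

The first paragraph now applies to all $\bfm$. The composition factor $L(\pi_\bfm)$ of $\F(\pstd(\bfm))$ is of the form $\F(S(\bfn))$, and necessarily $\bfn = \bfm$.
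\end{proof}

\subsection{Comparison of affine highest weight structures}

\begin{Lem}
\label{Lem:root}
For $\beta \in \sR_C^+$, we have $\F(\std(\beta)) \cong \hW(\pi_\beta)$.
\end{Lem}

\begin{proof}
Write $\pi_\beta = \varpi_{i,a}$, $\kappa = \kappa_\beta$ and $X = \F(\std(\beta))$. The $y$-adic and $\mm$-adic topologies on $\std(\beta)$ agree, since both are given by the grading. By Theorem~\ref{Thm:BKM}~(2) and Proposition~\ref{Prop:simple}, $X$ is free over $\kk[\![y]\!]$ and $X/(y) \cong L_\beta$. By Proposition~\ref{Prop:univ}, the variable $z$ of $\bW(\varpi_i)$ acts on $X_{\varpi_i} \cong \kk[\![y]\!]$ by a series $f(y)$ with $f(0) = a$. Nakayama's lemma gives
\[
X \cong \bW(\varpi_i) \otimes_{\kk[z^{\pm 1}]} \kk[\![y]\!], \qquad z \mapsto f(y).
\]
We have to show that $f(y) - a$ is not divisible by $y^2$.

For $M \in \Cc$, let $M_t$ be the spectral shift of $M \otimes \kk[\![s]\!]$ by $t = 1 + s$. Put $Y := (L_\beta)_t$. On $Y_{\varpi_i}$, the element $z - a$ acts as $a(t^{d_i} - 1)$, which is a unit times $s^\kappa$.

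Choose $\bj$ with $e(\bj)S(\beta) \ne 0$. There is a surjection $S(\alpha_{\jmath_1}) \circ \cdots \circ S(\alpha_{\jmath_d}) \to S(\beta)$. Apply $\F$ and shift by $t$. By \eqref{Eq:coord}, the substitution $x_k \mapsto s^{\kappa_{\alpha_{\jmath_k}}}$ then gives a non-zero homomorphism
\[
\F(H(\beta)e(\bj)) = \hV_\bj \to (L_{\alpha_{\jmath_1}} \otimes \cdots \otimes L_{\alpha_{\jmath_d}})_t \to Y.
\]
It is $\bS_\beta$-linear if we let $\bS_\beta$ act on $Y$ through this substitution. By Theorem~\ref{Thm:BKM}~(3), there is a non-zero $(U, \bS_\beta)$-linear map $\psi \colon \F(\std(\bfm)) \to Y$ for some Kostant partition $\bfm$ of $\beta$. Dividing by a power of $s$, we may assume that $\psi$ is non-zero modulo $s$.

Then $\psi$ induces a surjection $\F(\std(\bfm)/\mm) \to L_\beta$. By Theorem~\ref{Thm:BKM}~(2), $\std(\bfm)/\mm$ is a quotient of a module with a finite filtration by copies of $\pstd(\bfm)$. So there is a non-zero map $W(\pi_\bfm) \to L_\beta$, and $\bfm = (\beta)$. Thus $\psi$ maps $X$ to $Y$, and $\psi(X_{\varpi_i}) \not\subset sY$.

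The central element $c = x_1 \cdots x_d$ has degree $2N$, where $N = \sum_k \kappa_{\alpha_{\jmath_k}}$, and acts on $Y$ as $s^N$. Since $\psi \neq 0$, it does not kill $X$. By homogeneity, it acts on $X$ as a non-zero multiple of $y^{N/\kappa}$. If $y^2$ divided $f(y) - a$, we would have
\[
(z - a)^N X_{\varpi_i} \subset y^{2N} X_{\varpi_i} = c^{2\kappa} X_{\varpi_i}.
\]
Applying $\psi$ would give $s^{\kappa N}\psi(X_{\varpi_i}) \subset s^{2\kappa N}Y$, a contradiction.
\end{proof}

\begin{Thm}
\label{Thm:main}
Assume $(\star)$.
\begin{enumerate}
\item The functor $\F$ takes $\std(\bfm)$, $\pstd(\bfm)$, $\pcstd(\bfm)$, $S(\bfm)$ to $\hW(\pi_\bfm)$, $W(\pi_\bfm)$, $W^\vee(\pi_\bfm)$, $L(\pi_\bfm)$ respectively.
\item It induces isomorphisms $\Ext^n_\Mm(M, N) \cong \Ext^n_\Cc(\F(M), \F(N))$ for all $M, N \in \Mm$ and $n \ge 0$.
\item The category $\Cc_Q$ is closed under tensor products, and $\F \colon \Mm \to \Cc_Q$ is an equivalence of monoidal categories.
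\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Theorem~\ref{Thm:BKM}~(2), Lemma~\ref{Lem:root} and Corollary~\ref{Cor:Weyl},
\[
\F(\std(\bfm))^{\oplus \bfm!} \cong \hW(\pi_{\beta_1}) \hat\otimes \cdots \hat\otimes \hW(\pi_{\beta_l}) \cong \hW(\pi_\bfm)^{\oplus \bfm!}.
\]
The ring $\End(\hW(\pi_\bfm))$ is local, so $\F(\std(\bfm)) \cong \hW(\pi_\bfm)$ by the Krull-Schmidt theorem. The rest is Proposition~\ref{Prop:simple}.

(2) Put $H := \bigoplus_\beta H(\beta)$. For a finitely generated $H$-module $M$ and $N \in \Mm$, the exact functor $\F$ induces maps
\[
\theta_{M,N} \colon \Ext^\bullet_H(M, N) \to \Ext^\bullet_\Cc(\F(M), \F(N)),
\]
compatible with long exact sequences in both variables.

Let $M = \std(\bfm)$ and $N = \pcstd(\bfn)$. By Theorem~\ref{Thm:BKM}~(3) and Corollary~\ref{Cor:Weyl}, both sides vanish unless $\bfm = \bfn$. In that case both are one-dimensional, in degree zero. The non-zero map $\std(\bfm) \to \pcstd(\bfm)$ has image $S(\bfm)$, which $\F$ does not kill. So $\theta_{M,N}$ is bijective.

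By unitriangularity and the five lemma, $\theta_{\std(\bfm), N}$ is bijective for all simple $N$, and then for all $N \in \Mm$. By Theorem~\ref{Thm:BKM}~(3), the same holds for $\theta_{H(\beta), N}$. Finally, we resolve an arbitrary $M$ by finitely generated free modules.

(3) By (2), $\F$ is fully faithful and its essential image is closed under extensions. By (1), the image lies in $\Cc_Q$ and contains all its simple objects. Hence it equals $\Cc_Q$. Since $\F$ is monoidal, the assertion follows.
\end{proof}

\begin{Thm}
\label{Thm:iff}
For arbitrary $\g$, $Q$, $\kk$ and $\zeta$, the conditions (a), (b) and (c) of Theorem~\ref{theo:iff} are equivalent.
\end{Thm}

\begin{proof}
Assume (a), and suppose that $\Cc_Q$ contains a non-trivial simple module $L$ and its dual. They correspond to simple modules $S$ and $S'$ over quiver Hecke algebras of non-zero weights. The evaluation $L^* \otimes L \to \kk$ corresponds to a non-zero map from $S' \circ S$ to the unit object, which has weight zero. This is impossible, so (b) holds.

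If $(\star)$ fails, Lemma~\ref{Lem:star} gives $\sv, \sw \in \hI_Q$ with $\bar\varpi_\sv = \bar\varpi_{\DD\sw}$. By Lemma~\ref{Lem:dual}, $L(\bar\varpi_\sv)^* \cong L(\bar\varpi_\sw)$, so (b) fails. Thus (b) implies (c). Theorem~\ref{Thm:main} shows that (c) implies (a).
\end{proof}

\begin{Cor}
\label{Cor:reduction}
Assume $(\star)$. For all Kostant partitions $\bfm$ and $\bfn$, we have
\[
[W(\pi_\bfm) : L(\pi_\bfn)] = [\pstd(\bfm) : S(\bfn)].
\]
If $\chr \kk = 0$, every simple module of the category $\Cc_Q$ over $K$ has a simple reduction.
\end{Cor}

\begin{proof}
The equality follows from Theorem~\ref{Thm:main}. It holds also for the pair $(K, q)$ in place of $(\kk, \zeta)$. The simple modules of a quiver Hecke algebra are absolutely simple over the prime field \cite{KL09}, so the right side depends on the field only through its characteristic. The local Weyl modules over $K$ reduce to those over $\kk$. If $\chr \kk = 0$, we invert the common unitriangular decomposition matrix to obtain the last assertion.
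\end{proof}

\begin{Rem}
The last assertion can fail in positive characteristic, even when $\zeta$ is not a root of unity. Williamson~\cite{Williamson14} showed that the decomposition matrices of quiver Hecke algebras of type $A_5$ differ in characteristics $0$ and $2$. By Corollary~\ref{Cor:reduction}, for $\g$ of type $A_5^{(1)}$ or $B_3^{(1)}$, some simple module of $\Cc_Q$ becomes reducible in characteristic $2$.
\end{Rem}

\begin{Rem}
Here is the smallest folded example. Let $\g$ be of type $A_3^{(2)}$, with $\chr \kk = 2$, $\xi = (1, 0, 1)$ and $e \ge 4$. The six fundamental modules of the generic category reduce to the four modules
\[
L(\varpi_{1, \zeta}), \quad L(\varpi_{2, 1}), \quad L(\varpi_{1, \zeta^{-1}}), \quad L(\varpi_{2, \zeta^{-4}}).
\]
These are the images of the cuspidal modules for the roots $\alpha_1$, $2\alpha_1 + \alpha_2$, $\alpha_1 + \alpha_2$, $\alpha_2$ of type $C_2$.
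\end{Rem}

\begin{thebibliography}{99}

\bibitem{Abe07} Y.~Abe, \emph{Tensor product of the fundamental representations for the quantum loop algebras of type A at roots of unity}, arXiv:0705.2071.

\bibitem{BCP99} J.~Beck, V.~Chari and A.~Pressley, \emph{An algebraic characterization of the affine canonical basis}, Duke Math. J. \textbf{99} (1999).

\bibitem{BN04} J.~Beck and H.~Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

\bibitem{Bedard99} R.~B\'edard, \emph{On commutation classes of reduced words in Weyl groups}, European J. Combin. \textbf{20} (1999).

\bibitem{BKM14} J.~Brundan, A.~Kleshchev and P.~J.~McNamara, \emph{Homological properties of finite-type Khovanov-Lauda-Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem{CP97} V.~Chari and A.~Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory \textbf{1} (1997).

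\bibitem{FM01} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem{FM02} E.~Frenkel and E.~Mukhin, \emph{The $q$-characters at roots of unity}, Adv. Math. \textbf{171} (2002).

\bibitem{FR99} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem{Fujita22} R.~Fujita, \emph{Affine highest weight categories and quantum affine Schur-Weyl duality of Dynkin quiver types}, Represent. Theory \textbf{26} (2022), arXiv:1710.11288.

\bibitem{Fujita20} R.~Fujita, \emph{Geometric realization of Dynkin quiver type quantum affine Schur-Weyl duality}, Int. Math. Res. Not. (2020).

\bibitem{FO21} R.~Fujita and S.-j.~Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021), arXiv:2007.03159.

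\bibitem{Hernandez10} D.~Hernandez, \emph{Kirillov-Reshetikhin conjecture: the general case}, Int. Math. Res. Not. (2010).

\bibitem{HL15} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem{JM11} D.~Jakeli\'c and A.~Moura, \emph{Tensor products, characters, and blocks of finite-dimensional representations of quantum affine algebras at roots of unity}, Int. Math. Res. Not. (2011), arXiv:0909.2198.

\bibitem{KKK18} S.-J.~Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018).

\bibitem{KKK15} S.-J.~Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, II}, Duke Math. J. \textbf{164} (2015).

\bibitem{KKKO16} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras IV}, Selecta Math. \textbf{22} (2016).

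\bibitem{Kashiwara94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994).

\bibitem{Kashiwara02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem{KKOP20} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem{KKOP24} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024), arXiv:2011.14253.

\bibitem{KO19} M.~Kashiwara and S.-j.~Oh, \emph{Categorical relations between Langlands dual quantum affine algebras: doubly laced types}, J. Algebraic Combin. \textbf{49} (2019).

\bibitem{KS06} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem{Kato14} S.~Kato, \emph{Poincar\'e-Birkhoff-Witt bases and Khovanov-Lauda-Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

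\bibitem{KL09} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem{Lusztig93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{McNamara15} P.~J.~McNamara, \emph{Finite dimensional representations of Khovanov-Lauda-Rouquier algebras I: finite type}, J. Reine Angew. Math. \textbf{707} (2015).

\bibitem{Nakajima15} H.~Nakajima, \emph{Affine cellularity of quantum affine algebras}, J. Algebra \textbf{441} (2015), arXiv:1406.1298.

\bibitem{Naoi21} K.~Naoi, \emph{Equivalence between module categories over quiver Hecke algebras and Hernandez-Leclerc's categories in general types}, Adv. Math. \textbf{389} (2021), arXiv:2101.03573.

\bibitem{OS19} S.-j.~Oh and T.~Scrimshaw, \emph{Categorical relations between Langlands dual quantum affine algebras: exceptional cases}, Comm. Math. Phys. \textbf{368} (2019).

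\bibitem{Rouquier08} R.~Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem{Webster16} B.~Webster, \emph{Unfurling Khovanov-Lauda-Rouquier algebras}, arXiv:1603.06311.

\bibitem{Williamson14} G.~Williamson, \emph{On an analogue of the James conjecture}, Represent. Theory \textbf{18} (2014).

\end{thebibliography}

\end{document}
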